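\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Definition}[Theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\Ne}{\mathcal{N}}
\newcommand{\II}{\mathrm{i}}
\newcommand{\Proof}{\noindent{\bf Proof.}\ }
\newcommand{\eop}{\hfill$\Box$\medskip}

\begin{document}

\begin{center}
{\Large\bf The renormalized rough path over fractional\\[1mm]
Brownian motion: a short proof}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}\footnotesize
Unterberger obtained a rough path over fractional Brownian motion by combining
Fourier normal ordering with BPHZ renormalization. We give a short proof of his
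theorem by (i) summing the BPHZ formula in closed form, and (ii) deducing, by
induction on trees, that the kernels of the rough path are bounded pointwise by
tensor powers of a single square-integrable function. No multi-scale expansion
is needed.
\end{quote}

\noindent{\bf Keywords:} fractional Brownian motion, rough paths, BPHZ
renormalization, Fourier normal ordering, heap-ordered forests.

\tableofcontents

\section{Introduction}

Let $B=(B(1),\ldots,B(d))$ be a fractional Brownian motion (fBm) with Hurst index
$\alpha\in(0,1)$, and let $N=\lfloor1/\alpha\rfloor$. Pathwise integration along
$B$ requires a {\em rough path over $B$}. This is a family
$\B^{ts}(i_1,\ldots,i_n)$, $n\le N$, with $\B^{ts}(\emptyset)=1$ and
$\B^{ts}(i)=B_t(i)-B_s(i)$, which obeys H\"older bounds and has the {\em Chen}
and {\em shuffle} properties of iterated integrals:
\begin{align}
\B^{ts}(i_1,\ldots,i_n)&=\sum_{k=0}^n
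 \B^{tu}(i_1,\ldots,i_k)\,\B^{us}(i_{k+1},\ldots,i_n),\label{chen}\\
\B^{ts}(i_1,\ldots,i_k)\,\B^{ts}(i_{k+1},\ldots,i_n)&=
 \sum_a\B^{ts}(i_{a_1},\ldots,i_{a_n}).\label{shuffle}
\end{align}
Here $a$ runs over the shuffles of the words $1\ldots k$ and $k+1\ldots n$.

Piecewise linear approximation gives a rough path only when $\alpha>1/4$
\cite{CQ}. For smaller $\alpha$ one may appeal to the extension theorem of Lyons
and Victoir \cite{LV}, made constructive in \cite{TZ,BZ}, or to explicit
formulas. The first of these came from Unterberger's {\em Fourier normal
ordering} \cite{U1,U2}, whose algebra was worked out by Foissy and Unterberger
\cite{FU}. Nualart and Tindel \cite{NT} found a simpler formula based on the
Volterra representation, and Xu \cite{Xu} has recently made it stationary. For
$d\ge2$ and $\alpha\le1/4$, no such formula can depend only on the increments of
$B$ between $s$ and $t$ \cite{CF,Han}.

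In \cite{U}, Unterberger built another rough path by applying the
Bogoliubov--Parasiuk--Hepp--Zimmermann (BPHZ) subtractions to the kernels of tree
integrals. The other constructions just quoted do not give its regularity (its
two-vertex kernel is discussed in \cite{Xu}). The only proof we know is the
original one. It uses a multi-scale expansion, Gallavotti--Nicol\`o trees, the
classification of forests, and separate power counting for several kinds of
contracted diagrams. We reprove the result without these tools.

\begin{Theorem}[Unterberger \cite{U}]\label{main}
Assume $1/\alpha\notin\N$. The renormalized iterated integrals
$\B^{ts}(i_1,\ldots,i_n)$, $1\le n\le N$, of Definition \ref{def:B} are
well-defined real random variables in the sum of the Wiener chaoses of order at
most $n$. They have a continuous version with the following properties.
\begin{enumerate}
\item For $1\le p<\infty$,
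\begin{equation}\label{moments}
\|\B^{ts}(i_1,\ldots,i_n)\|_{L^p}\le C_{\alpha,p}\,|t-s|^{n\alpha},
\end{equation}
and $\sup_{s\ne t\in[0,T]}|\B^{ts}(i_1,\ldots,i_n)|/|t-s|^{n\kappa}$ belongs to
$L^p$ for all $0<\kappa<\alpha$ and $T>0$.
\item The Chen and shuffle properties hold.
\end{enumerate}
Thus $\B$ is a $\kappa$-H\"older rough path over $B$ for all $\kappa<\alpha$
close to $\alpha$.
\end{Theorem}

\noindent{\bf Remarks.}
\begin{enumerate}
\item In \cite{U} the supremum is printed with exponent $n\alpha$. It has to be
read with $\kappa<\alpha$, as in the conclusion drawn there: already for $n=1$,
the paths of $B$ are almost surely not $\alpha$-H\"older. The moment bound
(\ref{moments}) does have the exact exponent.
\item To evaluate a subdiagram at zero external momenta, one must say which
internal momenta stay fixed. The text of \cite{U} supports two scale-independent
answers. We state both in subsection \ref{sec:rules} and prove the theorem for
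both.
\item If $\alpha>1/2$, then $N=1$ and the theorem reduces to Kolmogorov's
criterion for $B$. So we assume $\alpha<1/2$ and put
\begin{equation}\label{exponents}
\beta=\tfrac12-\alpha,\quad \gamma=\tfrac1N;\qquad\text{then}\quad
\beta>0,\quad \gamma>\alpha,\quad \beta+\gamma<1 .
\end{equation}
Constants implied by $\lesssim$ depend only on $\alpha$.
\end{enumerate}

The proof rests on two facts which we have not found in the literature. First,
most terms of the BPHZ formula cancel in pairs, and the others add up to a product
with one difference quotient per vertex (Lemma \ref{closed}). Second, the kernel
of $\B^{ts}$ is bounded at {\em every} point by $C\prod_vw(\xi_v)$, for a function
$w$ with $\|w\|_{L^2}\lesssim|t-s|^\alpha$ (Proposition \ref{bound}). Such a bound
controls low frequencies, high frequencies and all Wick contractions at once. The
only results we quote are textbook properties of multiple Wiener integrals.

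Section \ref{sec:fno} contains the algebra, which is due to \cite{U1,FU} and is
reproved here. Section \ref{sec:ren} defines the renormalized rough path and sums
the BPHZ formula. The pointwise bound is proved in section \ref{sec:bound}, and
the theorem in section \ref{sec:proof}. We end with two comments, one of which is
a shortcut for readers who only need some rough path over $B$.

\section{Fourier normal ordering}\label{sec:fno}

Fix a finite set $V$ with a total order. A {\em word} is a sequence of distinct
elements of $V$. A {\em forest} is a rooted forest on a subset of $V$ which is
{\em heap-ordered}: every vertex is larger than its parent. A {\em root part} of a
forest $\F$ is a subforest $R$, possibly empty, that contains the ancestors of
each of its vertices. Complex functions on words, and on forests, are extended
linearly and convolved by
\[
(f*g)(a)=\sum_{a=a'a''}f(a')g(a''),\qquad
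(f*g)(\F)=\sum_{R\text{ root part of }\F}f(R)\,g(\F\setminus R).
\]
In both cases the unit is the indicator function of $\emptyset$. Let $\theta(\F)$
be the sum of the {\em linear extensions} of $\F$, that is, of the words listing
its vertices with every parent before its children.

\begin{Lemma}[\cite{FU}]\label{theta}
The map $\theta$ is a linear bijection from the span of the forests on a given
vertex set onto the span of the words with that set of letters. It sends disjoint
unions to shuffle products, and
$(f*g)\circ\theta=(f\circ\theta)*(g\circ\theta)$.
\end{Lemma}

\Proof The lexicographically largest linear extension of $\F$ is obtained by
always writing the largest available vertex. The letters written while $v$ is
available and waiting are larger than $v$. So the parent of $v$ is the nearest
smaller letter to its left, and $v$ is a root if there is none. Distinct forests
therefore have distinct leading words, and $\theta$ is injective. On $n$ vertices
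there are $n!$ forests, because the $k$-th vertex is either a root or a child of
one of the $k-1$ smaller ones. Hence $\theta$ is bijective.

A linear extension of a disjoint union is a shuffle of linear extensions of the
two parts. A linear extension of $\F$ cut in two is the same thing as a root part
$R$ together with linear extensions of $R$ and of $\F\setminus R$. This gives the
other two claims. \eop

Call $f$ {\em multiplicative} if $f(\emptyset)=1$ and
$f(\F\sqcup\F')=f(\F)f(\F')$. Multiplicative functions form a group under $*$.
Indeed, $*$ is associative by Lemma \ref{theta}, and it preserves multiplicativity
because root parts are chosen independently in each tree. The inverse of $f$ is
the multiplicative function $g$ defined inductively on trees by
\begin{equation}\label{inverse}
g(\T)=-\sum_{R\ne\emptyset}f(R)\,g(\T\setminus R),
\end{equation}
since $f*g$ is then multiplicative and vanishes on trees.

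\begin{Proposition}\label{algebra}
Let $\phi^t$, $t\in\R$, be multiplicative, let $\psi^s$ be the inverse of
$\phi^s$, and set $J^{ts}=\phi^t*\psi^s$. Then the functions
$K^{ts}=J^{ts}\circ\theta^{-1}$ on words satisfy $K^{ts}=K^{tu}*K^{us}$. For words
$a,b$ without common letters, $K^{ts}(a)K^{ts}(b)$ is the sum of $K^{ts}$ over the
shuffles of $a$ and $b$.
\end{Proposition}

\Proof $J^{ts}$ is multiplicative and equals $J^{tu}*J^{us}$. Apply Lemma
\ref{theta}. \eop

From now on each $v\in V$ carries a frequency $\xi_v\in\R\setminus\{0\}$, and the
order on $V$ is {\em normal}: $u<v$ implies $|\xi_u|\le|\xi_v|$. In particular,
{\em the root of a tree has the frequency of smallest modulus}. In the language of
\cite{U}, $\theta^{-1}(a)$ is the permutation graph of $a$, and $\psi^s$ is
$\phi^s$ composed with the antipode.

\section{The renormalization scheme in closed form}\label{sec:ren}

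\subsection{Diagrams and subtractions}\label{sec:rules}

Let $\T$ be a tree with root $r$. Write $\T_v$ for the subtree formed by $v$ and
all its descendants, and put
\[
\zeta_v=\sum_{u\in\T_v}\xi_u,\qquad
\eta_v=\sum_{u\text{ child of }v}\zeta_u,\qquad\text{so that}\quad
\zeta_v=\xi_v+\eta_v .
\]
The Feynman half-diagram of $\T$ has at each vertex $v$ a {\em double line} with
momentum $\xi_v$, and a {\em simple line} with momentum $\zeta_v$ going down to
the parent of $v$. The simple line below $r$ is external. The amplitude is the
product over the remaining lines\footnote{We keep the factors $\II$ of the
skeleton integrals of \cite{U} inside the amplitude, and we drop the normalizing
constant of fBm.}
\[
A(\T)=\prod_v|\xi_v|^\beta\prod_{v\ne r}\frac1{\II\zeta_v}.
\]

A {\em diverging subdiagram} is a connected subdiagram with no external double
line. It thus consists of a connected set $g$ of at least two vertices, their
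double lines, and the simple lines joining them. The other simple lines touching
$g$ are its external lines. The operator $\tau_g$ acts only on the factors of the
lines of $g$, and evaluates them at zero external momenta, in one of two ways.
\begin{itemize}
\item {\em $\zeta$-routing.} The momenta of the simple lines of $g$ stay fixed.
Those of its double lines are recomputed from $\xi_v=\zeta_v-\eta_v$.
\item {\em $\xi$-routing.} The momenta of the double lines of $g$ stay fixed.
Those of its simple lines are recomputed, from the top down, from
$\zeta_v=\xi_v+\eta_v$.
\end{itemize}
The first is the choice of variables in the first example after the main bound of
\cite{U}. It also matches the proof of that bound, where one line at each external
vertex absorbs the external momentum. The second follows to the letter the
definition of $\tau_g$ in \cite{U}, which leaves the $\xi$'s unchanged. (The
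examples of \cite{U} also use subtractions adapted to a given attribution of
scales. Those are not part of the definition, in which $\tau_g$ sets all external
momenta to zero.)

Call {\em nest} a family of diverging subdiagrams which are pairwise disjoint or
included in one another. These are Zimmermann's forests \cite{Z}. The renormalized
amplitude and the renormalized skeleton integral are
\begin{equation}\label{bphz}
\mathcal RA(\T)=\sum_{\Ne\text{ nest}}\ \prod_{g\in\Ne}(-\tau_g)\,A(\T),\qquad
\phi^t(\T)=\frac{e^{\II t\zeta_r}}{\II\zeta_r}\,\mathcal RA(\T).
\end{equation}
Smaller subdiagrams act first. After $\tau_g$ has acted, the lines of $g$ depend
only on momenta which the larger subdiagrams keep fixed. So, in the term indexed
by $\Ne$, {\em each line has the value assigned to it by the smallest member of
$\Ne$ containing it}, and its original value if there is no such member.

Formula (\ref{bphz}) makes sense when no denominator vanishes. We extend $\phi^t$
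by continuity to all non-zero frequencies, as the next lemma allows, and
multiplicatively to forests.

\subsection{Summation of the BPHZ formula}

\begin{Lemma}\label{closed}
In the $\zeta$-routing,
\begin{equation}\label{product}
\phi^t(\T)=e^{\II t\zeta_r}\prod_{v\in\T}
 \frac{|\xi_v|^\beta-|\eta_v|^\beta}{\II(\xi_v+\eta_v)} .
\end{equation}
In the $\xi$-routing, (\ref{product}) holds if $\T$ has one vertex, and
$\phi^t(\T)=0$ otherwise.
\end{Lemma}

\Proof Call a diverging subdiagram {\em full} if it is some $\T_v$. The only
external momentum of $\T_v$ is $\zeta_v$. Hence $\tau_{\T_v}$ affects at most the
double line at $v$. It replaces $|\xi_v|^\beta$ by $|\eta_v|^\beta$ in the
$\zeta$-routing, and it changes nothing in the $\xi$-routing.

Consider a nest $\Ne$ with a member that is not full. Let $v$ be the smallest
vertex which is the root of such a member $g$. A member rooted at a strict
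ancestor of $v$ is full, so it contains $\T_v$ and alters none of the lines of
$\T_v$. Every other member is included in $\T_v$ or disjoint from it. We therefore
get another nest by adding $\T_v$ to $\Ne$ if it is absent, and removing it if it
is present. This does not change $v$, so it is an involution. It does not change
the value of any line either, because the double line at $v$ already belongs to
$g\subsetneq\T_v$. It does change the sign. All these nests therefore cancel.

The remaining nests are the families $\{\T_v:v\in S\}$, where $S$ is any set of
vertices that are not leaves. Summing over $S$ replaces $|\xi_v|^\beta$, at each
such vertex, by $|\xi_v|^\beta-|\eta_v|^\beta$ in the $\zeta$-routing and by $0$
in the $\xi$-routing. At a leaf $\eta_v=0$. \eop

Pairing nests that differ by one subdiagram is a standard device in
renormalization theory. Note that the action of $\tau_g$ for non-full $g$ played
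no role. For instance, keeping fixed all the $\xi$'s of $g$ except the one at its
root, which is then determined by momentum conservation, also gives
(\ref{product}).

Since $|1-x^\beta|\le|1-x|$ for $x\ge0$, we have
\[
\bigl||\xi|^\beta-|\eta|^\beta\bigr|
\le|\xi|^{\beta-1}\bigl||\xi|-|\eta|\bigr|\le|\xi|^{\beta-1}|\xi+\eta| .
\]
Thus $|\phi^t(\F)|\le\prod_{v\in\F}|\xi_v|^{\beta-1}$ in both routings. By
(\ref{inverse}) and the definition of $*$, every forest with at most $N$ vertices
then satisfies
\begin{equation}\label{crude}
|\psi^s(\F)|+|J^{ts}(\F)|\lesssim\prod_{v\in\F}|\xi_v|^{\beta-1}.
\end{equation}

\subsection{The renormalized iterated integrals}

We use the harmonizable representation
\[
B_t(i)=\int_\R\frac{e^{\II t\xi}-1}{\II\xi}\,|\xi|^\beta\,dW_\xi(i),
\]
where the $dW(i)$ are the Fourier transforms of independent real white noises.
Multiple integrals are ordinary products, expanded by Wick's rule as in \cite{U}:
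\begin{equation}\label{wick}
\int k(\xi_1,\ldots,\xi_n)\prod_{v=1}^ndW_{\xi_v}(i_v)
:=\sum_\pi\ {:}\!\int k_\pi\prod_{v\text{ unpaired}}dW_{\xi_v}(i_v)\,{:}\ .
\end{equation}
Here $\pi$ runs over the sets of disjoint pairs $\{u,v\}$ with $i_u=i_v$. The
{\em contraction} $k_\pi$ is obtained by setting $\xi_v=-\xi_u$ and integrating
over $\xi_u$, for each pair. The colons denote multiple Wiener--It\^o integrals.

\begin{Definition}\label{def:B}
Given $\xi_1,\ldots,\xi_n\ne0$, put a normal order on $V=\{1,\ldots,n\}$ and apply
Proposition \ref{algebra} to the functions $\phi^t$ of (\ref{bphz}). Let
$K_n^{ts}(\xi_1,\ldots,\xi_n)$ be the value of $K^{ts}$ on the word $12\ldots n$,
averaged over the normal orders if there are several. Set
\[
\B^{ts}(i_1,\ldots,i_n)=\int K_n^{ts}(\xi_1,\ldots,\xi_n)
 \prod_{v=1}^ndW_{\xi_v}(i_v).
\]
\end{Definition}

This is the tree convolution definition of $J_B^{ts}$ in \cite{U}, written
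frequency by frequency. The average shares the boundary between Fourier sectors
equally among them. This has to be specified, because contractions live on that
boundary. For $n=1$ we recover the increments of $B$.

\section{Main bound for the kernels}\label{sec:bound}

For $h\ge0$ let
\[
w_h(\xi)=|\xi|^{\beta-1}\min(1,h|\xi|)^\gamma,\qquad
P_\F(h)=\prod_{v\in\F}w_h(\xi_v).
\]
Both are non-decreasing in $h$. As $2\beta-2=-1-2\alpha$ and $\gamma>\alpha$,
\begin{equation}\label{norm}
\|w_h\|_{L^2(\R)}^2=\Bigl(\frac1\alpha+\frac1{\gamma-\alpha}\Bigr)h^{2\alpha}.
\end{equation}

\begin{Proposition}\label{bound}
In both routings, $|J^{ts}(\F)|\lesssim P_\F(|t-s|)$ for all $s,t\in\R$ and every
forest $\F$ with at most $N$ vertices.
\end{Proposition}

For the $\zeta$-routing we need a recursion. Let $\Lambda$ act on finite sums of
exponentials by $\Lambda e^{\II\eta x}=|\eta|^\beta e^{\II\eta x}$, $\eta\in\R$.
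Since $0<\beta<1$, scaling gives the usual absolutely convergent formula
\begin{equation}\label{Lambda}
\Lambda u(x)=c_\beta\int_\R\frac{u(x)-u(x+y)}{|y|^{1+\beta}}\,dy .
\end{equation}

\begin{Lemma}\label{ode}
Let $\T$ be a tree with root $r$, and put $\xi=\xi_r$, $\F=\T\setminus\{r\}$ and
$u(x)=J^{xs}(\F)$. In the $\zeta$-routing,
\begin{equation}\label{recursion}
J^{ts}(\T)=\int_s^te^{\II x\xi}\bigl(|\xi|^\beta u(x)-\Lambda u(x)\bigr)\,dx .
\end{equation}
\end{Lemma}

Without the term $\Lambda u$, this is the recursion defining ordinary tree
integrals. That one term accounts for all the counterterms.

\medskip
\Proof The non-empty root parts of $\T$ are the trees $R\cup\{r\}$, where $R$ is a
root part of $\F$. The function $x\mapsto\phi^x(R)$ is a multiple of
$e^{\II\eta x}$, with $\eta=\sum_{v\in R}\xi_v$. By (\ref{product}),
\[
\partial_x\phi^x(R\cup\{r\})
=e^{\II x\xi}(|\xi|^\beta-|\eta|^\beta)\,\phi^x(R)
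=e^{\II x\xi}(|\xi|^\beta-\Lambda)\,\phi^x(R),
\]
all three expressions being zero if $\xi+\eta=0$. Multiply by
$\psi^s(\F\setminus R)$ and sum over $R$. The left side becomes
$\partial_xJ^{xs}(\T)$, and the right side becomes the integrand in
(\ref{recursion}). Finally $J^{ss}(\T)=0$. \eop

\noindent{\bf Proof of Proposition \ref{bound}.} We use induction on the number of
vertices, the empty forest being trivial. Both sides are multiplicative, so it is
enough to treat a tree $\T$. Keep the notation of Lemma \ref{ode}, and let
$h=|t-s|>0$. Recall that $|\xi_v|\ge|\xi|$ for all $v\in\T$. If $h|\xi|\ge1$, then
$P_\T(h)=\prod_v|\xi_v|^{\beta-1}$ and the claim is (\ref{crude}). So assume
$h|\xi|<1$.

\medskip
(i) {\em $\xi$-routing.} Only the root parts $\emptyset$ and $\{r\}$ contribute to
$J^{ts}(\T)$. Subtracting $J^{ss}(\T)=0$ and using (\ref{crude}), we get
\[
|J^{ts}(\T)|=|\phi^t(\{r\})-\phi^s(\{r\})|\,|\psi^s(\F)|
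\lesssim h|\xi|\prod_{v\in\T}|\xi_v|^{\beta-1}\le P_\T(h),
\]
because $h|\xi|=(h|\xi|)^{N\gamma}\le\prod_{v\in\T}\min(1,h|\xi_v|)^\gamma$.

\medskip
(ii) {\em $\zeta$-routing.} By induction, $|u(x)|\lesssim P_\F(|x-s|)$ for all
$x\in\R$. So the first term of (\ref{recursion}) is bounded, up to a constant, by
$h|\xi|^\beta P_\F(h)\le w_h(\xi)P_\F(h)=P_\T(h)$.

For the second term, let $f(x)=e^{\II x\xi}$ between $s$ and $t$, and $f=0$
elsewhere. By (\ref{Lambda}) and Fubini's theorem,
\[
\int f\,\Lambda u
=c_\beta\int\frac{dy}{|y|^{1+\beta}}\int\bigl(f(x)-f(x-y)\bigr)u(x)\,dx .
\]
The function $f$ has $L^1$ norm $h$ and total variation $2+h|\xi|\le3$. Hence
$f-f(\cdot-y)$ has $L^1$ norm at most $3\min(|y|,h)$. It is supported in
$|x-s|\le h+|y|$. Therefore
\begin{equation}\label{second}
\Bigl|\int f\,\Lambda u\Bigr|
\lesssim\int_0^\infty\min(y,h)\,P_\F(h+y)\,\frac{dy}{y^{1+\beta}} .
\end{equation}
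Put $L=1/|\xi|>h$. The function $P_\F$ is constant on $[L,\infty)$, because all
frequencies in $\F$ have modulus at least $|\xi|$. Moreover
$P_\F(\lambda h)\le\lambda^{1-\gamma}P_\F(h)$ for $\lambda\ge1$, because $\F$ has
at most $N-1$ vertices. Thus
\begin{align*}
\min(y,h)\,P_\F(h+y)
&\le\min(y,h)\Bigl(\frac{\min(h+y,L)}h\Bigr)^{1-\gamma}P_\F(h)\\
&\le2h^\gamma\min(y,L)^{1-\gamma}P_\F(h),
\end{align*}
as one sees by treating $y\le h$ and $y\ge h$ separately. Since
$0<\beta<1-\gamma$,
\[
\int_0^\infty\min(y,L)^{1-\gamma}\,\frac{dy}{y^{1+\beta}}
\lesssim L^{1-\gamma-\beta}.
\]
So (\ref{second}) is bounded, up to a constant, by
$h^\gamma|\xi|^{\beta+\gamma-1}P_\F(h)=P_\T(h)$. \eop

\section{Proof of H\"older regularity and of the algebraic properties}
\label{sec:proof}

We use the following standard facts \cite{J,M}. The Wiener--It\^o integral of
$k\in L^2(\R^m)$ lies in the $m$-th chaos, has $L^p$ norm at most
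$C_{m,p}\|k\|_{L^2}$, and is real if $k(-\xi)=\overline{k(\xi)}$. The product of
the Wiener--It\^o integrals of $k$ and $k'$ is the sum of those of the
contractions $(k\otimes k')_\pi$, over the sets $\pi$ in which every pair joins a
variable of $k$ to a variable of $k'$.

\medskip\noindent{\em Moments.} Let $h=|t-s|$ and $n\le N$. For each of the $n!$
possible orders, $\theta^{-1}(12\ldots n)$ is a fixed linear combination of
forests on $\{1,\ldots,n\}$. Proposition \ref{bound} therefore gives, for all
non-zero frequencies,
\begin{equation}\label{tensor}
|K_n^{ts}(\xi_1,\ldots,\xi_n)|\lesssim w_h(\xi_1)\cdots w_h(\xi_n).
\end{equation}
As $w_h$ is even, contracting a pair replaces two factors on the right by
$\|w_h\|_{L^2}^2$. So every contraction of $K_n^{ts}$ converges absolutely and has
$L^2$ norm $\lesssim\|w_h\|_{L^2}^n\lesssim h^{n\alpha}$, by (\ref{norm}). This
shows that $\B^{ts}(i_1,\ldots,i_n)$ is well defined, and proves (\ref{moments}).
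It is real because changing the signs of all frequencies conjugates $\phi^t$, hence
also $K_n^{ts}$.

\medskip\noindent{\em Chen and shuffle properties.} Average the identities of
Proposition \ref{algebra} over the normal orders. The restrictions of a uniformly
chosen normal order to two disjoint sets are independent and uniform, so
\[
K_n^{ts}=\sum_{k=0}^nK_k^{tu}\otimes K_{n-k}^{us},\qquad
(K_k^{ts}\otimes K_{n-k}^{ts})(\xi_1,\ldots,\xi_n)
=\sum_aK_n^{ts}(\xi_{a_1},\ldots,\xi_{a_n}),
\]
with $K_0=1$ and $a$ as in (\ref{shuffle}). For kernels bounded as in
(\ref{tensor}), the integral (\ref{wick}) of a tensor product is the product of
the integrals. This follows from the product formula and Fubini's theorem, since a
set of pairs consists of pairs inside each factor and pairs joining the two. The
integral (\ref{wick}) is also unchanged when variables and indices are permuted
together. Integrating the two identities thus gives (\ref{chen}) and
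(\ref{shuffle}), almost surely for fixed times.

\medskip\noindent{\em H\"older norms.} This is Kolmogorov's chaining argument. Let
$M$ be the supremum of $|\B^{ts}(i_1,\ldots,i_n)|^{1/n}/|t-s|^\kappa$ over
$1\le n\le N$, all indices, and all $s,t$ which are the two ends of a dyadic
subinterval of $[0,T]$. By (\ref{moments}), for large $p$,
\[
\E M^p\le C\sum_{m\ge0}2^m\,2^{-mp(\alpha-\kappa)}<\infty .
\]
The interval between two dyadic points $s,t$ splits into finitely many dyadic
intervals $I_j$, with at most two of each length. By (\ref{chen}),
\[
|\B^{ts}(i_1,\ldots,i_n)|\le\Bigl(M\sum_j|I_j|^\kappa\Bigr)^n
\le CM^n|t-s|^{n\kappa}.
\]
With (\ref{chen}), this makes $\B$ uniformly continuous on pairs of dyadic points.
Its continuous extension is a version of $\B$, since (\ref{chen}) and
(\ref{moments}) imply continuity in probability. The last bound, (\ref{chen}) and
(\ref{shuffle}) extend to all times by continuity. Theorem \ref{main} is proved.
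\eop

We close with two comments.

\begin{enumerate}
\item If one only wants {\em some} rough path with the properties of Theorem
\ref{main}, trees can be avoided. Name the letters $1<\cdots<n$ in a normal order,
let $\delta_v$ be the indicator function of the one-letter word $v$, and put
$e_v^t=e^{\II t\xi_v}|\xi_v|^\beta/(\II\xi_v)$. The function
\[
\chi^t=(1+e_n^t\delta_n)*\cdots*(1+e_1^t\delta_1)
\]
equals the product of the $e_v^t$ over the letters on decreasing words, and $0$ on
the others. It has the shuffle property, since two decreasing words have exactly
one decreasing shuffle. Functions with this property form a group, so
$K^{ts}=\chi^t*(\chi^s)^{-1}$ satisfies the identities of Proposition
\ref{algebra}. As $\delta_v*\delta_v=0$,
\[
K^{ts}=(1+e_n^t\delta_n)*\cdots*\bigl(1+(e_1^t-e_1^s)\delta_1\bigr)
 *\cdots*(1-e_n^s\delta_n).
\]
A word containing all $n\le N$ letters occurs at most once in the expansion, with a
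coefficient of modulus at most
\[
2\min(1,h|\xi_1|)\prod_v|\xi_v|^{\beta-1}\le2\prod_vw_h(\xi_v).
\]
This is (\ref{tensor}), and the present section does the rest. One obtains the
rough path of the $\xi$-routing, since $\chi^t\circ\theta=\phi^t$ in that case.
The formula is the analogue of that of Nualart and Tindel \cite{NT}, with
frequencies in place of Volterra times, and zero tree data are mentioned in
\cite{U} as a way to satisfy the algebraic identities. What we add is the last
inequality. It takes the place of the weighted estimates of Stratonovich integrals
in \cite{NT,Xu}.

\item In the $\zeta$-routing it is essential to estimate $J^{ts}$ as a whole.
Take a root with $n-1$ leaves attached. Let one leaf have a frequency of order $1$,
and let all the other frequencies be of order $\varepsilon$. By (\ref{product}),
for fixed $t\ne s$ this region contributes an amount of order
$\varepsilon^{1-2(n-2)\alpha}$ to the squared $L^2$ norm of
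$\phi^t(\T)-\phi^s(\T)$. That norm is therefore infinite when $2(n-2)\alpha\ge1$.
The other terms of $\phi^t*\psi^s$ cancel this infra-red divergence, and
(\ref{recursion}) has the cancellation built in.
\end{enumerate}

\begin{thebibliography}{99}

\bibitem{BZ} L. Broux, L. Zambotti. {\it The sewing lemma for $0<\gamma\le1$},
J. Funct. Anal. {\bf 283} (2022). arXiv:2110.06928.

\bibitem{CF} I. Chevyrev, E. Ferrucci. {\it Locality of rough path lifts}.
Preprint arXiv:2606.21049 (2026).

\bibitem{CQ} L. Coutin, Z. Qian. {\it Stochastic analysis, rough path analysis and
fractional Brownian motions}, Probab. Theory Related Fields {\bf 122}, 108--140
(2002).

\bibitem{FU} L. Foissy, J. Unterberger. {\it Ordered forests, permutations and
iterated integrals}, Int. Math. Res. Not. (2013). arXiv:1004.5208.

\bibitem{Han} Z. Han. {\it Rough paths below the Young threshold: an exact scale
calculus and the locality phase transition at one quarter}. Preprint
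arXiv:2609.05974 (2026).

\bibitem{J} S. Janson. {\it Gaussian Hilbert Spaces}, Cambridge University Press
(1997).

\bibitem{LV} T. Lyons, N. Victoir. {\it An extension theorem to rough paths},
Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire {\bf 24}, 835--847 (2007).

\bibitem{M} P. Major. {\it Multiple Wiener--It\^o Integrals}, Lecture Notes in
Mathematics {\bf 849}, Springer (1981).

\bibitem{NT} D. Nualart, S. Tindel. {\it A construction of the rough path above
fractional Brownian motion using Volterra's representation}, Ann. Probab.
{\bf 39}, 1061--1096 (2011).

\bibitem{TZ} N. Tapia, L. Zambotti. {\it The geometry of the space of branched
rough paths}, Proc. London Math. Soc. {\bf 121} (2020). arXiv:1810.12179.

\bibitem{U1} J. Unterberger. {\it H\"older-continuous rough paths by Fourier
normal ordering}, Comm. Math. Phys. {\bf 298}, 1--36 (2010).

\bibitem{U2} J. Unterberger. {\it A rough path over multidimensional fractional
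Brownian motion with arbitrary Hurst index by Fourier normal ordering},
Stochastic Process. Appl. {\bf 120}, 1444--1472 (2010).

\bibitem{U} J. Unterberger. {\it A renormalized rough path over fractional
Brownian motion}, Comm. Math. Phys. {\bf 320} (2013). We refer to the text of
arXiv:1006.5604.

\bibitem{Xu} X. Xu. {\it Stationary causal enhancements of fractional Brownian
motion at small Hurst indices}. Preprint arXiv:2611.24951 (2026).

\bibitem{Z} W. Zimmermann. {\it Convergence of Bogoliubov's method of
renormalization in momentum space}, Comm. Math. Phys. {\bf 15}, 208--234 (1969).

\end{thebibliography}
\end{document}
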